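\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Derived graphs and the fractional\\ Erd\H os--Hajnal problem on girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mohar and Wu conjectured that every graph of sufficiently large fractional chromatic number has a subgraph of large girth and large fractional chromatic number. Burling graphs have been proposed as the test case.

We disprove the conjecture, even for host graphs of large girth. For every $\ell\geq 2$, there are graphs of girth $2\ell$ and arbitrarily large fractional chromatic number in which every subgraph with no cycle of length $2\ell$ is $10$-colorable.

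Using the description of Burling graphs as derived graphs, we also prove that they do satisfy the conjecture. As a consequence, so do string graphs and all classes that exclude an induced minor.
\end{abstract}

\section{Introduction}

A random stable set $X$ of a graph $G$ is \emph{$\eps$-dense} if each vertex of $G$ belongs to $X$ with probability at least $\eps$. The \emph{fractional chromatic number} $\chi_f(G)$ is the least value of $1/\eps$ for which such a random set exists. Picking a color class at random shows that $\chi_f(G)\leq\chi(G)$. The \emph{girth} of $G$ is the length of a shortest cycle of $G$, and is infinite for a forest. Throughout this article, subgraphs need not be induced, and a graph is \emph{$C_{2\ell}$-free} if it has no cycle of length exactly $2\ell$.

Erd\H os~\cite{Erdos59} proved that girth and chromatic number can be large at the same time. Erd\H os and Hajnal (see~\cite{Erdos69}) then asked whether, for all $g$ and $k$, every graph of sufficiently large chromatic number has a subgraph of girth at least $g$ and chromatic number at least $k$. R\"odl~\cite{Rodl} proved this for $g=4$. Recently, Kohlmeyer and Kruer~\cite{KK} disproved it for $g=5$, with triangle-free graphs of large chromatic number whose $C_4$-free subgraphs are $6$-colorable. Nguyen and Walczak~\cite{NW} lowered the constant to~$3$.

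Mohar and Wu~\cite{MW} proved the fractional analogue of R\"odl's theorem, which is the case $g=4$ of the following conjecture of theirs.

\begin{quote}
\emph{For all $g$ and $k$, every graph of sufficiently large fractional chromatic number has a subgraph of girth at least $g$ and fractional chromatic number at least $k$.}
\end{quote}

To our knowledge, the known counterexamples to the question of Erd\H os and Hajnal are arc graphs of digraphs. They say nothing about this conjecture, because an arc graph has fractional chromatic number at most~$4$: take the arcs leaving a uniformly random set of vertices. Li~\cite{Li} restates the conjecture (Question~10.32) and singles out Burling graphs~\cite{Burling} as the family on which to test it (Remark~10.31). Indeed, their fractional chromatic number is unbounded by a theorem of Walczak~\cite{Walczak}, while Pettie, Tardos, and Walczak~\cite{PTW} used them to obtain tower-type lower bounds in the problem of Erd\H os and Hajnal for $g=5$.

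Pournajafi and Trotignon~\cite{Part1} describe Burling graphs by a rooted tree and a \emph{choice function}, which gives each vertex its out-neighbors. In~\cite{Part3}, they exclude configurations from these graphs by locating the sources and sinks of cycles in the resulting orientation. We use their description directly to settle the test case. Our counterexample is a random structure, whose analysis also involves a choice function and the sources and sinks of cycles. The results are as follows:

\begin{itemize}
\item[-] Burling graphs have subgraphs of arbitrarily large girth and fractional chromatic number, so the conjecture holds for string graphs and for every class that excludes an induced minor, in Section~\ref{sec:burling}.
\item[-] For every $\ell\geq2$, there are graphs of girth $2\ell$ and arbitrarily large fractional chromatic number whose $C_{2\ell}$-free subgraphs are all $10$-colorable, in Sections~\ref{sec:templates} and~\ref{sec:layered}. In particular, the conjecture fails for every $g\geq5$.
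\end{itemize}

The second item is our main result (Theorem~\ref{thm:main}). It goes beyond~\cite{KK,NW} in two ways: the hypothesis is on $\chi_f$, and the host graph may have arbitrarily large girth. As far as we know, the latter is new even for the ordinary chromatic number.

Two ideas of the counterexample come from earlier work. Random graphs with layers of very different sizes were introduced by Pyber, R\"odl, and Szemer\'edi~\cite{PRS}, and Janzer, Steiner, and Sudakov~\cite{JSS} showed that such graphs can have large fractional chromatic number. The counterexample of~\cite{KK,NW} exploits the fact that, in a $C_4$-free subgraph of a very unbalanced complete bipartite graph, almost all vertices of the large side have small degree. Our templates extend this property to all even cycles.

\section{Summary of known results}\label{sec:summary}

\subsection*{Derived graphs}

A \emph{branch} of a rooted tree is a path in which each vertex is the parent of the next one. A \emph{Burling tree} is a rooted tree $T$ with two additional pieces of data.
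\begin{enumerate}[label=(\roman*)]
\item Every non-leaf vertex has a distinguished child, its \emph{last-born}.
\item Every vertex $v$ has a \emph{choice} $c(v)$. It is empty when $v$ is the root or a last-born. Otherwise, it is empty or it is the vertex set of a branch that starts at the last-born sibling of $v$.
\end{enumerate}
The graph \emph{fully derived} from $T$ has vertex set $V(T)$, and each $v$ is joined to all vertices of $c(v)$. Induced subgraphs of fully derived graphs are called \emph{derived graphs}. \emph{Burling graphs} are the induced subgraphs of the members of Burling's sequence $B_1\subseteq B_2\subseteq\cdots$, whose definition we do not need.

\begin{theorem}[\cite{Part1}, Theorem 4.9]\label{thm:derived}
A graph is a Burling graph if and only if it is a derived graph.
\end{theorem}

Let $\beta(G)$ be the largest $b$ such that $B_b$ is an induced subgraph of $G$. A hereditary class is \emph{Burling-controlled} if there is a function $f$ such that all its members satisfy $\chi(G)\leq f(\omega(G),\beta(G))$.

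\begin{theorem}[\cite{ABD}, Theorem 1.1; \cite{HIMW}, Theorem 1.4]\label{thm:controlled}
The class of string graphs is Burling-controlled. More generally, so is the class of graphs that exclude a fixed graph as an induced minor.
\end{theorem}

\subsection*{Augmented trees}

In a \emph{complete $d$-ary tree}, every non-leaf node has $d$ children and all leaves have the same depth.

\begin{theorem}[Alon, Kostochka, Reiniger, West, and Zhu~\cite{AKRWZ}]\label{thm:augmented}
For all integers $d\geq2$ and $r,g\geq1$, there is a complete $d$-ary tree in which one can join every leaf to $r$ of its ancestors by new edges so that the resulting graph has girth greater than $g$.
\end{theorem}

\subsection*{Probabilistic tools}

\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem:hoeffding}
The average of $N$ independent random variables with values in $[0,1]$ exceeds its expectation by more than $\delta>0$ with probability at most $\exp(-2\delta^2N)$. The same bound holds for deviations below the expectation.
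\end{lemma}

For $\ell\geq3$, the \emph{loose $\ell$-cycle} is the $3$-uniform hypergraph with $2\ell$ vertices $u_i,w_i$ and edges $\{u_i,w_i,u_{i+1}\}$, indices being taken modulo $\ell$. It is $3$-partite, so its Tur\'an density is zero~\cite{Erdos64}. Its $3$-density, that is, the maximum of $(e-1)/(v-3)$ over its subhypergraphs with $e\geq2$ edges and $v$ vertices, is $(\ell-1)/(2\ell-3)$. The Tur\'an theorem for random hypergraphs therefore reads as follows. Here $\mathcal G(n,p)$ is the hypergraph on $n$ vertices that contains each triple independently with probability $p$.

\begin{theorem}[Conlon and Gowers~\cite{CG}; Schacht~\cite{Schacht}]\label{thm:turan}
For all $\ell\geq3$ and $\eta>0$ there is $C$ with the following property. If $p=p(n)\geq Cn^{-2+1/(\ell-1)}$, then with probability tending to $1$, every subhypergraph of $\mathcal G(n,p)$ with no loose $\ell$-cycle has at most $\eta pn^3$ edges.
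\end{theorem}

\section{Burling graphs}\label{sec:burling}

Fix an integer $g$ and a real $\eps>0$. A \emph{marked tree} is a triple $(T,H,S)$, where $T$ is a Burling tree, $H$ is a subgraph of the graph fully derived from $T$, and $S$ assigns to each leaf $\lambda$ of $T$ a non-empty set $S(\lambda)\subseteq V(H)$ contained in the branch from the root to $\lambda$. We call $S(\lambda)$ the \emph{mark} of $\lambda$. The marked tree is \emph{$p$-strong} if for every $\eps$-dense random stable set $X$ of $H$, some leaf $\lambda$ satisfies
\[
\Pr[X\cap S(\lambda)\neq\varnothing]\geq p.
\]
When $p>1$, this says that $H$ has no $\eps$-dense random stable set, so $\chi_f(H)>1/\eps$.

We need three operations. Each of them produces a Burling tree and keeps all existing choices.
\begin{itemize}
\item To \emph{split} a leaf is to give it some new children, all with empty choices, one of which is the last-born.
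\item To \emph{graft} a Burling tree at a leaf is to make its root the only child of that leaf.
\item The tree $T^+$ is obtained from $T$ by adding a new root. Its last-born is the old root, and it has one more child $v_\lambda$ for each leaf $\lambda$ of $T$. The choice of $v_\lambda$ is the branch from the old root to $\lambda$.
\end{itemize}
For a marked tree $(T,H,S)$, let $H^+$ be obtained from $H$ by adding each $v_\lambda$ and joining it to $S(\lambda)$. Extend $S$ by $S(v_\lambda)=\{v_\lambda\}$. Then $(T^+,H^+,S)$ is a marked tree.

The first lemma is the usual step of Burling's construction, with Walczak's argument~\cite{Walczak} in dual form.

\begin{lemma}\label{lem:grow}
Let $(T,H,S)$ be a $p$-strong marked tree such that $H^+$ has girth greater than $g$. Then there is a $(p+\eps/2)$-strong marked tree $(T_1,H_1,S_1)$ such that $H_1$ has girth greater than $g$.
\end{lemma}

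\begin{proof}
Obtain $T_1$ by grafting a copy of $T^+$ at every leaf of $T$. Let $H_1$ be the disjoint union of $H$ and the corresponding copies of $H^+$. A leaf $\mu$ of the copy grafted at $\lambda$ receives the mark $S(\lambda)\cup S(\mu)$, where $S(\mu)$ is taken in that copy.

Let $X$ be an $\eps$-dense random stable set of $H_1$. Choose a leaf $\lambda$ of $T$ such that the event $E$ that $X$ meets $S(\lambda)$ has probability at least $p$. The tree grafted at $\lambda$ contains a copy of $T$. In this copy, choose a leaf $\mu$ such that the event $E'$ that $X$ meets $S(\mu)$ has probability at least $p$. The event $E''$ that $v_\mu\in X$ has probability at least $\eps$, and it is disjoint from $E'$ because $X$ is stable. Hence
\[
\one_{E\cup E'}+\one_{E\cup E''}\geq\one_E+\one_{E'}+\one_{E''}.
\]
So one of $E\cup E'$ and $E\cup E''$ has probability at least $p+\eps/2$. These are the events that $X$ meets $S_1(\mu)$ and that $X$ meets $S_1(v_\mu)$.
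\end{proof}

The new marks overlap, so $H_1^+$ may have short cycles and the lemma cannot be applied again. The next lemma repairs this at a small cost.

\begin{lemma}\label{lem:thin}
Let $\delta>0$, and let $(T,H,S)$ be a $p$-strong marked tree such that $H$ has girth greater than $g$. Then there is a $(p-2\delta)$-strong marked tree $(T_1,H_1,S_1)$ such that $H_1^+$ has girth greater than $g$.
\end{lemma}

\begin{proof}
Split every leaf of $T$ into two leaves that inherit its mark. Now, for every $\eps$-dense random stable set of $H$, there are at least two leaves whose marks are met with probability at least $p$. Let $d$ be the number of leaves. List each mark as a sequence of a common length $m$, with repetitions if needed. Choose positive integers $r$ and $K$ such that
\[
(1-1/m)^{\delta r}\leq\delta \qquad\text{and}\qquad \exp(\delta^2K)>d\,2^m.
\]
By Theorem~\ref{thm:augmented}, there is a complete $d$-ary tree $U$, say of height $h$, whose leaves can each be joined to $Kr$ ancestors so that the resulting graph $U^*$ has girth greater than $g$.

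\medskip
\noindent\textit{Construction.}
Take a copy $(T_u,H_u,S_u)$ of $(T,H,S)$ for each non-leaf node $u$ of $U$, and match the $d$ children of $u$ with the $d$ leaves of $T_u$. If a child $u'$ is not a leaf of $U$, graft $T_{u'}$ at the matching leaf. If a child $y$ is a leaf of $U$, split the matching leaf into $K$ leaves $(y,1),\dots,(y,K)$. This defines $T_1$. Let $H_1$ be the disjoint union of the graphs $H_u$.

For an edge $e$ of $U$ between a node $u$ and its child $u'$, let $x_{e,1},\dots,x_{e,m}$ be the mark of the leaf of $T_u$ matched with $u'$. For each leaf $y$ of $U$, divide the $Kr$ ancestors joined to $y$ by new edges into $K$ groups of size $r$. Let $E(y,\kappa)$ consist of the $r$ edges of $U$ that leave the nodes of group $\kappa$ in the direction of $y$. For each $e\in E(y,\kappa)$ we will select an index $i(y,e)\in\{1,\dots,m\}$, and we set
\[
S_1(y,\kappa)=\{x_{e,i(y,e)} : e\in E(y,\kappa)\}.
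\]
This set lies on the branch of $T_1$ from the root to $(y,\kappa)$.

\medskip
\noindent\textit{Girth.}
Map all vertices of $H_u$ to $u$, and map $v_{(y,\kappa)}$ to $y$. This sends the edges of $H_1^+$ that are not in $H_1$ injectively to edges of $U^*$. A cycle of $H_1^+$ therefore lies in some $H_u$, or yields a non-empty closed trail of $U^*$ that is no longer than the cycle. In both cases its length exceeds $g$.

\medskip
\noindent\textit{Selection of the indices.}
A \emph{pattern} is a complete binary subtree $U'$ of $U$ of height $h$, together with a set $I_e\subseteq\{1,\dots,m\}$ for each edge $e$ of $U'$. As $U'$ has fewer than $2^{h+1}$ edges, there are at most $(d\,2^m)^{2^{h+1}}$ patterns. Given a pattern, a leaf $y$ of $U'$ and $\kappa\leq K$, let $a(y,\kappa)$ be the proportion of edges $e\in E(y,\kappa)$ with $I_e\neq\varnothing$. Let $b(y,\kappa)$ be $1$ if $i(y,e)\in I_e$ for some $e\in E(y,\kappa)$, and $0$ otherwise. Write $\bar a$ and $\bar b$ for the averages over these $K2^h$ pairs $(y,\kappa)$.

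Select all indices uniformly and independently. For a fixed pattern, the variables $b(y,\kappa)$ are independent, and each has expectation at least $a(y,\kappa)-\delta$. This is trivial if $a(y,\kappa)\leq\delta$, and otherwise the expectation is at least $1-(1-1/m)^{\delta r}\geq1-\delta$. By Lemma~\ref{lem:hoeffding}, the inequality
\begin{equation}\label{eq:pattern}
\bar b\geq\bar a-2\delta
\end{equation}
fails with probability at most $\exp(-\delta^2K2^{h+1})$. By the choice of $K$, we can fix the indices so that \eqref{eq:pattern} holds for all patterns.

\medskip
\noindent\textit{Strength.}
Let $X$ be an $\eps$-dense random stable set of $H_1$. Its restriction to each $H_u$ is $\eps$-dense. Starting from the root of $U$, keep at each node two children whose matching marks meet $X$ with probability at least $p$. This gives a complete binary subtree $U'$, which depends only on the distribution of $X$. Each outcome of $X$ defines a pattern on $U'$ by $I_e=\{i : x_{e,i}\in X\}$. Every $a(y,\kappa)$ then has expectation at least $p$, and $b(y,\kappa)$ indicates whether $X$ meets $S_1(y,\kappa)$. Taking expectations in \eqref{eq:pattern}, we find a mark $S_1(y,\kappa)$ that meets $X$ with probability at least $p-2\delta$.
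\end{proof}

\begin{theorem}\label{thm:burling}
For all positive integers $g$ and $k$, some Burling graph has a subgraph of girth greater than $g$ and fractional chromatic number greater than~$k$.
\end{theorem}

\begin{proof}
Let $\eps=1/k$. The marked tree with a single vertex is $\eps$-strong, and its graph $H^+$ is an edge. Applying Lemma~\ref{lem:grow} and then Lemma~\ref{lem:thin} with $\delta=\eps/8$ replaces $p$ by $p+\eps/4$, and keeps the girth of $H^+$ greater than $g$. After $4k$ rounds we have $p>1$, so $\chi_f(H)>k$. By Theorem~\ref{thm:derived}, $H$ is a subgraph of a Burling graph.
\end{proof}

\begin{corollary}\label{cor:controlled}
Let $\mathcal C$ be a Burling-controlled class, for instance one of those in Theorem~\ref{thm:controlled}. For all $g$ and $k$, every graph in $\mathcal C$ of sufficiently large chromatic number has a subgraph of girth greater than $g$ and fractional chromatic number greater than $k$. In particular, the conjecture of Mohar and Wu holds in $\mathcal C$.
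\end{corollary}

\begin{proof}
Let $H$ be given by Theorem~\ref{thm:burling}, and choose $b$ such that $H$ is a subgraph of $B_b$. If $G\in\mathcal C$ does not contain $H$ as a subgraph, then $\omega(G)<|V(H)|$ and $\beta(G)<b$. So $\chi(G)$ is bounded.
\end{proof}

\begin{remark}
Lemma~\ref{lem:thin} works because branches can be made so long that every $v_\lambda$ keeps many out-neighbors without closing a short cycle. In the counterexample, the vertices come in blocks, and the choices of a block lie in a set too small to allow this.
\end{remark}

\section{Templates}\label{sec:templates}

Fix integers $\ell\geq2$ and $L\geq3$. For $\varphi>0$, a \emph{$\varphi$-template} is a bipartite graph $\Gamma$ with one side $A\neq\varnothing$ and the other side partitioned into sets $Z_1,\dots,Z_L$ of \emph{ports}, such that:
\begin{enumerate}[label=(T\arabic*)]
\item\label{t:one} every vertex of $A$ has exactly one neighbor in each $Z_j$,
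\item\label{t:girth} $\Gamma$ has girth at least $2\ell$,
\item\label{t:few} in every $C_{2\ell}$-free subgraph of $\Gamma$, at most $\varphi|A|$ vertices of $A$ have degree at least $3$.
\end{enumerate}

\begin{lemma}\label{lem:template}
For every $\varphi>0$, there is a $\varphi$-template.
\end{lemma}

\begin{proof}
\textit{Case 1: $\ell=2$.} Take a complete bipartite graph with $|Z_j|=1$ for all $j$ and $|A|\geq\binom L3/\varphi$. In a $C_4$-free subgraph, any three ports have at most one common neighbor, which gives \ref{t:few}.

\medskip
\textit{Case 2: $\ell\geq3$.} Fix $\gamma$ with $\frac1{\ell-1}<\gamma<\frac1{\ell-2}$. Let $Z_1,\dots,Z_L$ be disjoint sets of size $d$, where $d$ tends to infinity. Put each element of $Z_1\times\dots\times Z_L$ in a set $A_0$ independently with probability $q=d^{1+\gamma-L}$, and join each element of $A_0$ to its $L$ coordinates. With probability tending to $1$, we have $|A_0|\geq\frac34d^{1+\gamma}$.

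For $2\leq i\leq\ell-1$, the expected number of cycles of length $2i$ is at most
\[
(Ld)^i\,(d^{L-2}q)^i=(Ld^{\gamma})^i=o(d^{1+\gamma}),
\]
since $\gamma(\ell-2)<1$. Delete an element of $A_0$ from each such cycle, and call $A$ the remaining set. The resulting graph $\Gamma$ satisfies \ref{t:one} and \ref{t:girth}. With probability tending to $1$, we have $|A|\geq\frac12d^{1+\gamma}$.

For a set $J$ of three indices, let $\mathcal H_J$ be the $3$-uniform hypergraph formed by the projections of the elements of $A_0$ to the coordinates in $J$. Its possible edges appear independently, each with probability at most $d^{L-3}q=d^{\gamma-2}$. So $\mathcal H_J$ can be coupled to be a subhypergraph of $\mathcal G(3d,d^{\gamma-2})$. Let $\eta=\varphi/\bigl(54\binom L3\bigr)$. Since $\gamma>\frac1{\ell-1}$, Theorem~\ref{thm:turan} shows that with probability tending to $1$, for every $J$, each subhypergraph of $\mathcal H_J$ with no loose $\ell$-cycle has at most $27\eta d^{1+\gamma}$ edges. Fix an outcome with all these properties.

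Let $\Gamma'$ be a $C_{2\ell}$-free subgraph of $\Gamma$. Let $A_J$ be the set of vertices of $A$ that are adjacent in $\Gamma'$ to their three coordinates in $J$. The projections of these vertices are distinct, as $\Gamma$ has no $4$-cycle. They contain no loose $\ell$-cycle, as it would give a cycle of length $2\ell$ in $\Gamma'$. Every vertex of $A$ of degree at least $3$ in $\Gamma'$ lies in some $A_J$, so there are at most $27\binom L3\eta d^{1+\gamma}\leq\varphi|A|$ such vertices.
\end{proof}

\section{Layered graphs}\label{sec:layered}

We keep $\ell\geq2$ and $L\geq3$ fixed. Our graph has $L$ layers, and each layer has its own template.

\subsection*{Parameters}

We define templates $\Gamma_m$, with sides $A_m$ in the role of $A$, and positive reals $\varphi_m$, $\rho_m$, $\sigma_m$, for $m=L,L-1,\dots,1$ in this order. Set $\varphi_L=\rho_L=1$ and $\sigma_L=2$, and let $\Gamma_L$ be a $1$-template.

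Let $m<L$. Let $z_m$ be the largest number of ports of any of $\Gamma_{m+1},\dots,\Gamma_L$, and set $D_m=2z_m+4z_m^2L^2/\rho_{m+1}$. Choose $\sigma_m\leq\rho_{m+1}$, and then $\varphi_m$, so small that
\begin{equation}\label{eq:parameters}
2e\cdot2^{z_m}\rho_{m+1}^{-5/4}\,\sigma_m^{1/4}\leq\frac1{20L}
\qquad\text{and}\qquad
\sqrt{10LD_m\varphi_m}\leq\frac{\sigma_m}{20L}.
\end{equation}
Finally, let $\Gamma_m$ be a $\varphi_m$-template, given by Lemma~\ref{lem:template}, and set $\rho_m=\rho_{m+1}/(L^2|A_m|)$.

\subsection*{Construction}

Let $n$ be a large multiple of the integer $1/\rho_1$. Take disjoint sets $Q_1,\dots,Q_L$ with $|Q_i|=\rho_in$, and call their elements \emph{blocks}. \emph{Layer} $i$ is the set $V_i=Q_i\times A_i$. The vertices of a block $q\in Q_i$ are the pairs $(q,a)$ with $a\in A_i$. For $i<L$ we have
\begin{equation}\label{eq:sizes}
|Q_{i+1}|=L^2|V_i|.
\end{equation}
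In particular, there are at most $2n$ blocks, and $|V_i|\leq n$ for $i<L$.

A \emph{link of class $j$} is a pair $(q,z)$, where $q\in Q_i$ for some $i>j$, and $z$ is a port in the part $Z_j$ of $\Gamma_i$. The \emph{choice function} $c$ assigns to each link of class $j$ a vertex $c(q,z)\in V_j$. All these vertices are chosen uniformly and independently. The link \emph{starts} at $q$ and \emph{ends} at the block of $c(q,z)$. Let $M$ be the undirected multigraph whose vertices are the blocks and whose edges are the links. It has no loops, and we count two parallel links as a cycle of length~$2$.

The oriented graph $G_0$ has vertex set $V_1\cup\dots\cup V_L$. For each link $(q,z)$ with $q\in Q_i$, and each neighbor $a$ of $z$ in $\Gamma_i$, it has an arc from $(q,a)$ to $c(q,z)$. We say that this arc \emph{belongs} to the link. By \ref{t:one}, a vertex of $V_i$ has exactly one out-neighbor in each $V_j$ with $j<i$, and no other out-neighbor. Every arc belongs to exactly one link, and all arcs of a link have the same head. Cycles, stable sets and colorings refer to the underlying graph.

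\begin{lemma}\label{lem:random}
If $n$ is large enough, then $c$ can be chosen so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{r:expand} For every $i$ and every $Y\subseteq V_1\cup\dots\cup V_{i-1}$, the proportion of vertices of $V_i$ with no out-neighbor in $Y$ is at most
\[
\frac1L+\prod_{j<i}\Bigl(1-\frac{|Y\cap V_j|}{|V_j|}\Bigr).
\]
\item\label{r:sparse} For every $m$ and every set $X$ of at most $\sigma_mn$ blocks, at most $\frac54|X|$ links of class greater than $m$ start and end in $X$.
\item\label{r:few} For every $m<L$ and every $Y\subseteq V_m$ with $|Y|\leq\varphi_m|V_m|$, at most $\sigma_mn/(20L)$ links are mapped into $Y$ by $c$.
\item\label{r:cycles} The multigraph $M$ has at most $\sqrt n$ cycles of length less than $2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{r:expand} The case $i=1$ is trivial. Fix $i\geq2$ and $Y$. For each $q\in Q_i$, consider the proportion of vertices of $q$ with no out-neighbor in $Y$. These proportions are independent, and each has the displayed product as its expectation. By Lemma~\ref{lem:hoeffding}, the bound fails with probability at most $\exp(-2|Q_i|/L^2)$. By \eqref{eq:sizes}, the layers before $V_i$ have at most $2|V_{i-1}|=2|Q_i|/L^2$ vertices in total. So the bound fails for some $Y$ with probability at most $(2/e)^{2|Q_i|/L^2}$, which tends to $0$.

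\ref{r:sparse} The case $m=L$ is trivial. Fix $m<L$ and a set $X$ of size $s$, where $1\leq s\leq\sigma_mn$. At most $z_ms$ links of class greater than $m$ start in $X$. They end in $X$ independently, each with probability at most $s/(\rho_{m+1}n)\leq1$. Hence some set of size $s$ violates the bound with probability at most
\[
\Bigl(\frac{2en}s\Bigr)^s\,2^{z_ms}\Bigl(\frac s{\rho_{m+1}n}\Bigr)^{5s/4}\leq\Bigl(\frac1{20L}\Bigr)^s,
\]
by \eqref{eq:parameters}. The sum over all $s$ and $m$ is at most $1/10$.

\ref{r:few} For $x\in V_m$, let $d(x)$ be the number of links mapped to $x$. There are at most $2z_mn$ links of class $m$, and $|V_m|=\rho_{m+1}n/L^2$. So
\[
\mathbb E\sum_{x\in V_m}d(x)^2\leq2z_mn+\frac{(2z_mn)^2}{|V_m|}=D_mn.
\]
By Markov's inequality, with probability at least $9/10$, this sum is at most $10LD_mn$ for every $m<L$. In that case, since $|Y|\leq\varphi_mn$, the Cauchy--Schwarz inequality and \eqref{eq:parameters} give
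\[
\sum_{x\in Y}d(x)\leq\sqrt{\varphi_mn\cdot10LD_mn}\leq\frac{\sigma_mn}{20L}.
\]

\ref{r:cycles} At most $z_1$ links start at any block, and a link ends at a prescribed block with probability at most $1/(\rho_1n)$. So the expected number of cycles of length $t$ is at most $(2n)^t\bigl(2z_1/(\rho_1n)\bigr)^t$, which does not depend on $n$. By Markov's inequality, \ref{r:cycles} fails with probability tending to $0$.

Altogether, the probability that some item fails is at most $1/5+o(1)$.
\end{proof}

Fix such a choice function. Delete one block from each cycle of $M$ of length less than $2\ell$, and let $Q$ be the set of remaining blocks. Let $G$ be the subgraph of $G_0$ induced by the vertices of the blocks in $Q$. We call $G$ a \emph{layered graph}.

Since $M[Q]$ has no parallel links, distinct links starting at a block $q\in Q$ are never mapped to the same vertex of $G$. This gives the following fact.
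\begin{itemize}
\item[$(*)$] For $q\in Q\cap Q_i$, the arcs of $G$ that leave the vertices of $q$ form a copy of a subgraph of $\Gamma_i$, in which $(q,a)$ corresponds to $a$.
\end{itemize}

\subsection*{Cycles and stable sets}

\begin{lemma}\label{lem:girth}
The graph $G$ has girth at least $2\ell$.
\end{lemma}

\begin{proof}
Suppose that $C$ is a cycle of $G$ of length less than $2\ell$. The arcs of $C$ belong to fewer than $2\ell$ links, so these links form a forest in $M[Q]$. Replacing each arc of $C$ by its link gives a closed walk in this forest. Hence every link that is used is used at least twice.

All arcs of a link have the same head. So the head of any arc of $C$ is a sink of $C$, and its two neighbors on $C$ lie in the same block. It follows that $C$ alternates between sources and sinks, and that all its sources lie in one block. By $(*)$, this contradicts \ref{t:girth}.
\end{proof}

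\begin{lemma}\label{lem:fractional}
If $n$ is large enough, then $\chi_f(G)\geq(L-1)/(\ln L+3)$.
\end{lemma}

\begin{proof}
Give each vertex of $V_i$ the weight $1/|V_i|$. The graph $G_0$ has weight $L$. At most $\sqrt n$ blocks were deleted, each of weight at most $1/(\rho_1n)$. So $G$ has weight at least $L-1$ when $n$ is large.

Let $X$ be a stable set of $G$, and hence of $G_0$. Set $\alpha_i=|X\cap V_i|/|V_i|$ and $s_i=\alpha_1+\dots+\alpha_i$, with $s_0=0$. Lemma~\ref{lem:random}\ref{r:expand} gives
\[
\alpha_i\leq\frac1L+\exp(-s_{i-1}).
\]
If some $s_i$ is at least $\ln L$, then the first such $s_i$ is at most $\ln L+1$, and every later $\alpha_j$ is at most $2/L$. So in all cases, the weight $s_L$ of $X$ is at most $\ln L+3$.

An $\eps$-dense random stable set of $G$ has expected weight at least $\eps(L-1)$. Therefore $\eps(L-1)\leq\ln L+3$.
\end{proof}

\subsection*{Coloring the subgraphs}

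\begin{lemma}\label{lem:color}
Every $C_{2\ell}$-free subgraph $F$ of $G$ is $10$-colorable.
\end{lemma}

\begin{proof}
Call a vertex of $F$ \emph{heavy} if it has at least three out-neighbors in $F$, and \emph{light} otherwise. Coloring the layers in increasing order shows that the light vertices induce a $3$-colorable subgraph of $F$. It remains to color the heavy vertices with seven other colors.

By $(*)$ and \ref{t:few}, at most $\varphi_j|V_j|$ vertices of $V_j$ are heavy. Call a link of $M[Q]$ \emph{active} if $c$ maps it to a heavy vertex. Every arc between two heavy vertices belongs to an active link. By Lemma~\ref{lem:random}\ref{r:few}, there are at most $\sigma_jn/(20L)$ active links of class $j$.

\medskip
\noindent\textit{Ordering the blocks.}
For a non-empty set $X\subseteq Q$, let $m(X)$ be the least $m$ such that $|X|\leq\sigma_mn$. It exists because $\sigma_L=2$, and it does not increase when blocks are removed from $X$. Consider the active links that start and end in $X$. For $j<m(X)$ we have $\sigma_jn<|X|$, so at most $|X|/20$ of these links have class less than $m(X)$. By Lemma~\ref{lem:random}\ref{r:sparse}, at most $\frac54|X|$ of them have class greater than $m(X)$. Since $2\cdot\frac1{20}+\frac23\cdot\frac54<1$, some block $q\in X$ is incident with
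\begin{enumerate}[label=(\alph*)]
\item\label{p:low} none of these links of class less than $m(X)$, and
\item\label{p:high} at most two of these links of class greater than $m(X)$.
\end{enumerate}
Start with $X=Q$. Repeatedly choose such a block $q$, set $m(q)=m(X)$, and remove $q$ from $X$, until $X$ is empty. Call $q$ \emph{special} if $q\in Q_{m(q)}$, and \emph{ordinary} otherwise.

\medskip
\noindent\textit{Special blocks.}
Suppose that an active link joins two special blocks $q$ and $q'$, where $q$ was removed first. Then $m(q')\leq m(q)$. A link joins blocks of different layers, so $m(q')<m(q)$, and the link has class $m(q')$. This contradicts \ref{p:low}. Hence one color suffices for the heavy vertices of the special blocks.

\medskip
\noindent\textit{Ordinary blocks.}
Let $F'$ be the subgraph of $F$ induced by the heavy vertices of the ordinary blocks. Call an arc of $F'$ \emph{exceptional} if its tail lies in a block $q$ and its head lies in $V_{m(q)}$. Each vertex is the tail of at most one exceptional arc. Coloring the layers in increasing order, we obtain a $2$-coloring of $V(F')$ that is proper on the exceptional arcs.

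Consider any other arc of $F'$. Let $q$ be the one of its two blocks that was removed first, and let $j$ be the class of its link. By \ref{p:low}, $j\geq m(q)$. Suppose that $j=m(q)$. The head of the arc lies in $V_j$, and $q\notin Q_j$ because $q$ is ordinary. So the tail lies in $q$ and the arc is exceptional, a contradiction. Thus $j>m(q)$.

By \ref{p:high}, the non-exceptional arcs of $F'$ therefore join each block to at most two blocks removed after it. Coloring the blocks in the reverse order of removal, we obtain a $3$-coloring of $V(F')$ that is proper on these arcs. The product of the two colorings is a proper $6$-coloring of $F'$.

In total, we have used $3+1+6=10$ colors.
\end{proof}

The lemmas of this section combine into our main result.

\begin{theorem}\label{thm:main}
For all integers $\ell\geq2$ and $k$, there is a graph $G$ of girth $2\ell$ with $\chi_f(G)\geq k$ such that every $C_{2\ell}$-free subgraph of $G$ has chromatic number at most $10$.
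\end{theorem}

\begin{proof}
We may assume that $k>10$. Choose $L\geq3$ with $(L-1)/(\ln L+3)\geq k$, and let $G$ be a layered graph with $n$ large. Apply Lemmas~\ref{lem:girth}, \ref{lem:fractional}, and~\ref{lem:color}. As $\chi(G)>10$, the graph $G$ is not itself $C_{2\ell}$-free, so its girth is exactly $2\ell$.
\end{proof}

\begin{corollary}
The conjecture of Mohar and Wu holds for a given $g$ if and only if $g\leq4$. Moreover, for every $g_0$, both this conjecture and the statement proposed by Erd\H os and Hajnal fail for host graphs of girth at least $g_0$.
\end{corollary}

\begin{proof}
The case $g\leq4$ is proved in~\cite{MW}. A subgraph of girth greater than $2\ell$ is $C_{2\ell}$-free, and $\chi_f\leq\chi$. So the other assertions follow from Theorem~\ref{thm:main}, with $\ell=2$ and with $2\ell\geq g_0$ respectively.
\end{proof}

\begin{remark}
The constant $10$ cannot be lowered below $3$, because an odd cycle of $G$ is a $C_{2\ell}$-free subgraph. We do not know its best value.
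\end{remark}

\end{document}
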